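\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{Bounds for the length of semisimple algebras and group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The length of a finite dimensional algebra is the least $k$ such that, for every generating set, the products of at most $k$ generators span the algebra. Vorotnikov, Glebskii, Shipova and Afanasev recently showed that the length of the algebra of $n\times n$ matrices has order $n$. We study the same question for a product $A$ of matrix algebras over an algebraically closed field of any characteristic. We define a number $\sigma(A)$ in terms of the block sizes and prove that the length of $A$ lies between $\sigma(A)/4-1$ and $215\,\sigma(A)+48\sqrt{\dim A}$. This determines the length up to a constant factor when the block sizes are comparable, and up to the square root of a logarithm for all semisimple algebras, including complex group algebras. For example, the product of the matrix algebras of sizes $1,2,\dots,n$ has length of order $n^{3/2}$.
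\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is an algebraically closed field, and algebras are associative with $1$. Let $A$ be a finite dimensional $K$-algebra. By a {\it generating subspace} we mean a subspace $V\subseteq A$ that contains $1$ and generates $A$. We write $V^j$ for the span of all products of $j$ elements of $V$. These spaces form a chain $K=V^0\subseteq V^1\subseteq V^2\subseteq\cdots$ that ends in $A$.

\begin{definition}
The {\it length} of a generating subspace $V$ is $\ell(V)=\min\{k\mid V^k=A\}$. The {\it length} $\ell(A)$ of the algebra is the maximum of $\ell(V)$ over all generating subspaces.
\end{definition}

We will be concerned with semisimple algebras, so that
$$
A=\Mat_{n_1}(K)\times\Mat_{n_2}(K)\times\cdots\times\Mat_{n_r}(K).
$$
We call the factors the {\it blocks} of $A$, and the numbers $n_i$ the {\it block sizes}.

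\begin{problem}\label{problem}
Determine the order of magnitude of $\ell(A)$ from the block sizes.
\end{problem}

\subsection{A single block}
Paz proved a quadratic bound for $\ell(\Mat_n(K))$ and conjectured the bound $2n-2$, which would be sharp (see \cite{Paz}). The upper bound was lowered to $O(n^{3/2})$ by Pappacena \cite{Pappacena} and to $O(n\log n)$ by Shitov \cite{Shitov}, with a further saving in \cite{Sprung}. The following theorem settles Problem~\ref{problem} for one block, and we will make essential use of it.

\begin{theorem}[{\cite[Theorem~1.1]{VGSA}}]\label{linear}
Over any field $L$, every generating set of $\Mat_n(L)$ has length at most $\frac{3}{\sqrt2}\,n-2$.
\end{theorem}

\subsection{Several blocks}
Markova showed in \cite{Markova} that
$$
\max\{\ell(A),\ell(B)\}\leq \ell(A\times B)\leq \ell(A)+\ell(B)+1.
$$
Together with Theorem~\ref{linear}, this places the length of a semisimple algebra between $\max_i n_i$ and $\sum_i n_i$, up to constants. These two quantities can be far apart. Exact values have been computed for some group algebras, such as those of groups of small order and of dihedral groups, see \cite{GM,KM}.

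\subsection{Our results}
It turns out that the contributions of several blocks add up when their sizes are very close to each other.

\begin{definition}
A nonempty set $I\subseteq\{1,\dots,r\}$ is a {\it cluster} if
$$
\sum_{i\in I}(p-n_i)<p,\qquad\text{where } p=\max_{i\in I}n_i .
$$
We define $\sigma(A)$ to be the maximum of $\sum_{i\in I}n_i$ over all clusters $I$.
\end{definition}

Any set of blocks of equal size is a cluster. In particular $\sigma(A)\geq\max_i n_i$.

\begin{theorem}\label{lower}
For every semisimple algebra $A$, we have $\ell(A)\geq \frac14\sigma(A)-1$.
\end{theorem}

\begin{theorem}\label{upper}
For every semisimple algebra $A$, we have $\ell(A)\leq 215\,\sigma(A)+48\sqrt{\dim A}$.
\end{theorem}

The second term in the upper bound is never much larger than the first, and we obtain the following answer to Problem~\ref{problem}.

\begin{corollary}\label{ratio}
Let $\rho$ be the ratio of the largest block size of $A$ to the smallest. Then
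$$
\tfrac14\sigma(A)-1\leq \ell(A)\leq 407\,\sigma(A)\sqrt{1+\log_2\rho}.
$$
\end{corollary}

In the next example, the earlier bounds give only the range from $n$ to $n^2$.

\begin{corollary}\label{staircase}
The length of $\Mat_1(K)\times\Mat_2(K)\times\cdots\times\Mat_n(K)$ is $\Theta(n^{3/2})$.
\end{corollary}

For a group algebra, $\sigma$ can be read off from the degrees of the irreducible representations.

\begin{corollary}\label{groups}
Let $G$ be a finite group whose order is invertible in $K$, and put $\kappa=1+\frac12\log_2|G|$. Then
$$
\tfrac1{16}\sqrt{|G|/\kappa}-1\ \leq\ \tfrac14\sigma(KG)-1\ \leq\ \ell(KG)\ \leq\ 407\sqrt{\kappa}\,\sigma(KG).
$$
\end{corollary}

\begin{remark}
Theorems~\ref{lower} and~\ref{upper} match up to a constant whenever a fixed proportion of $\dim A$ comes from blocks whose sizes lie within a bounded ratio, see Lemma~\ref{dyadic}. In general the factor $\sqrt{1+\log_2\rho}$ remains, and we do not know whether it can be removed. We have not optimized the constants, and our results do not improve the bound for a single block.
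\end{remark}

For the lower bound, we realize all the blocks of a cluster inside one family of $p$-dimensional representations over the affine line. The smaller blocks appear at points where the family becomes reducible. For the upper bound, we show that a generating subspace of large length always produces a family of representations over a curve, and that most blocks occur in its fibers. A degree count then limits how many fibers can be reducible.

The construction of the generic fiber of this family is adapted from \cite[Sections~3 and~4]{VGSA}. That paper forms quotients by right multiplication with a generic block matrix, lets the generators act on a stable part of such a quotient, and controls the simple factors by divisibility by a large prime. What we add is the extension of this quotient to vector bundles on a curve, and the degree count.

\subsection{Organization}
Section~\ref{prelim} contains preliminaries on words and generic matrices. We prove Theorem~\ref{lower} in Section~\ref{sec.lower}. The family of representations is constructed in Section~\ref{sec.family}, and the degree count is carried out in Section~\ref{sec.degree}. In Section~\ref{sec.upper}, we deduce Theorem~\ref{upper} and the corollaries.

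\section{Preliminaries on words and generic matrices}\label{prelim}

We write $A=\prod_{i=1}^r\End(M_i)$ with $\dim M_i=n_i$, and we set $N=\dim A$ and $p=\max_i n_i$. Let $V$ be a generating subspace with basis $B_1=1,B_2,\dots,B_g$. The free algebra $F=K\langle x_1,\dots,x_g\rangle$ maps onto $A$ by $x_j\mapsto B_j$, and we write $f(B)$ for the image of $f\in F$. Let $P_i\subseteq F$ be the annihilator of $M_i$.

\subsection{Words}
Order the words in $x_1,\dots,x_g$ by length, and words of equal length lexicographically. Given a tuple of matrices over some field, a word is called {\it normal} if its value is not a linear combination of the values of smaller words. The normal words of length at most $j$ give a basis for the span of all words of length at most $j$. Moreover, subwords of normal words are normal (see for example \cite[Section~4]{DM}, where they are called pivots). We need the combinatorial lemma behind Bergman's gap theorem.

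\begin{lemma}[Bergman, see {\cite[Lemma~2.4]{KL}}]\label{bergman}
Suppose that a set of words in a finite alphabet is closed under taking subwords and contains at most $d$ words of length $d$, for some $d\geq1$. Then it contains at most $d^3$ words of each length $j\geq d$.
\end{lemma}

\begin{lemma}\label{presentation}
The ideal $P_i$ is generated by elements of degree at most $3n_i$.
\end{lemma}

\begin{proof}
By Theorem~\ref{linear}, each word of length $3n_i$ is congruent modulo $P_i$ to a combination of shorter words. These congruences reduce any element of $P_i$ to an element of $P_i$ of degree less than $3n_i$.
\end{proof}

\begin{lemma}\label{rankone}
Let $\Omega$ be an extension field of $K$. If $\Omega\otimes V^j$ contains an element of rank one of the block $\Omega\otimes\End(M_i)$, then $\End(M_i)\subseteq V^{j+2n_i-2}$.
\end{lemma}

\begin{proof}
The conclusion may be checked after extending scalars to $\Omega$. Write the element as $m\otimes\psi$, with a vector $m$ and a covector $\psi$. By irreducibility, the spaces $V^tm$ increase strictly until they contain all vectors, which happens by $t=n_i-1$. The same holds for the spaces $\psi V^t$. Hence $V^{n_i-1}(m\otimes\psi)V^{n_i-1}$ spans the block.
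\end{proof}

\subsection{Generic matrices}\label{sec.generic}
Assume $g\geq2$. Let $S_1,\dots,S_g$ be $q\times q$ matrices whose entries are independent indeterminates, and let $\Omega$ be an algebraic closure of the field they generate over $K$. By a theorem of Amitsur, the ring of central fractions of the algebra generated by the $S_j$ is a division algebra $D$ of dimension $q^2$ over its center $Z\subseteq\Omega$, and $D\otimes_Z\Omega=\Mat_q(\Omega)$ (see \cite[Section~3.2]{Rowen}). As in \cite{IQS,DM-ncrk}, the division algebra will serve to make certain dimensions divisible by $q$. We define
$$
Y=\sum_{j=1}^gS_j\otimes B_j\ \in\ D\otimes_KA\ \subseteq\ \Mat_q(\Omega)\otimes_KA .
$$

In characteristic $0$, the next lemma is essentially contained in \cite{HKV}. The dimension count below works in all characteristics, and is of the kind used in \cite[Section~4.3]{VGSA}.

\begin{lemma}\label{spectrum}
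If $q\geq p^2+2$, then all eigenvalues of $Y$ on $\bigoplus_i\Omega^q\otimes M_i$ are simple.
\end{lemma}

\begin{proof}
For $T\in\Mat_q(K)^g$, write $Y(T)=\sum_jT_j\otimes B_j$. Let $W$ be either $M_i$ or $M_i\oplus M_{i'}$ with $i\neq i'$. For $\varphi\in K^q\otimes W=W^q$, let $U(\varphi)\subseteq W$ be the span of its $q$ components. We consider the pairs $(T,\varphi)$ with $Y(T)\varphi=0$. For fixed $\varphi$, this equation imposes $q\dim VU(\varphi)$ independent linear conditions on $T$, because different components of the equation involve different rows of the $T_j$.

The vectors $\varphi$ with $\dim U(\varphi)=u$ form a variety of dimension at most $u(\dim W-u)+qu\leq p^2+qu$. So the pairs for which $U(\varphi)$ is not a submodule form a set of dimension at most $gq^2-q+p^2\leq gq^2-2$. The pairs with $U(\varphi)=W$ form a vector bundle over an open subset of $W^q$. This is an irreducible variety $\Gamma_W$ of dimension $gq^2$.

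Let $f_i(T,\lambda)$ be the determinant of $Y(T)-\lambda$ on $K^q\otimes M_i$, and let $X_i$ be the hypersurface $f_i(T,0)=0$. Take $W=M_i$. At a general point of any component of $X_i$, every nonzero kernel vector $\varphi$ has $U(\varphi)=M_i$. Hence $X_i$ is the closure of the image of $\Gamma_W$. It follows that $X_i$ is irreducible, and that the kernel at a general point $T\in X_i$ is spanned by a single vector $\varphi$. Applying the same argument to the transposes, the left kernel is spanned by a covector $\psi$ whose components span $M_i^*$.

The linear form $Q\mapsto\psi((Q\otimes1)\varphi)$ on $\Mat_q(K)$ is then nonzero, so it is nonzero at some invertible $Q$. The kernel and left kernel of $Y(Q^{-1}T)=(Q^{-1}\otimes1)Y(T)$ are lines that pair nontrivially. Thus $0$ is a simple root of $f_i(Q^{-1}T,\lambda)$. Now $f_i(T,\lambda)$ arises from $f_i(T,0)$ by the substitution $T_1\mapsto T_1-\lambda$, so it is a scalar multiple of a power of an irreducible polynomial. The simple root shows that $f_i$ is irreducible and that $\partial f_i/\partial\lambda\neq0$. Therefore $f_i(S,\lambda)$ is irreducible and separable over $K(S)$.

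It remains to see that $X_i\neq X_{i'}$ for $i\neq i'$. Suppose that they are equal, and take $W=M_i\oplus M_{i'}$. A general $T\in X_i$ has nonzero kernel vectors $\varphi$ and $\varphi'$ in the two summands. For $t,t'\in K^*$, the space $U(t\varphi+t'\varphi')$ is a submodule with nonzero projections to two non-isomorphic simple modules, so it equals $W$. This gives $\dim\Gamma_W\geq\dim X_i+2=gq^2+1$, a contradiction.
\end{proof}

\section{A lower bound for the length}\label{sec.lower}

\begin{proposition}\label{construction}
Suppose that the set of all blocks of $A$ is a cluster. Then $A$ has a generating subspace $V$ with $\dim V^j\leq(p+1)j+1$ for all $j$.
\end{proposition}

\begin{proof}
Choose a monic polynomial $\chi\in K[x]$ of degree $p$ with $\chi'\neq0$. Choose distinct $s_1,\dots,s_r\in K$ such that each $\chi-s_i$ has $p$ distinct roots. Select $p-n_i$ of the roots of $\chi-s_i$ for each $i$, and let $\psi$ be the monic polynomial whose roots are all the selected ones. The cluster condition says that $\deg\psi\leq p-1$.

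The ring $K[x]$ is free over $K[\chi]$ with basis $1,x,\dots,x^{p-1}$. We define two $K[\chi]$-linear operators on it. The operator $X$ is multiplication by $x$, and the operator $R$ is given by
$$
R(x^{p-1})=\psi,\qquad R(x^j)=0\quad(0\leq j<p-1).
$$
Both act on $K[x]/(\chi-s_i)$. The ideal $M_i$ generated by $\psi$ in this ring is stable under $X$ and $R$. It has dimension $n_i$, since $\psi$ and $\chi-s_i$ have exactly $p-n_i$ common roots.

A nonzero subspace of $M_i$ that is stable under $X$ contains an eigenvector $(\chi-s_i)/(x-\alpha)$. This polynomial is monic of degree $p-1$, so $R$ maps it to $\psi$. Hence $M_i$ is irreducible for $X$ and $R$. The $M_i$ are pairwise non-isomorphic because $\chi(X)$ acts on $M_i$ by $s_i$. By the density theorem, the images of $1,X,R$ span a generating subspace $V$ of $\prod_i\End(M_i)$.

Let $c_j\in K[\chi]$ be the coefficient of $x^{p-1}$ when $x^j\psi$ is written in the above basis. The terms of this expansion have degrees that are distinct modulo $p$, so $c_j$ has degree at most $j$ in $x$. We have $RX^jR=c_j(X)R$, and $\chi(X)$ commutes with $R$. These relations rewrite every word of length at most $j$ in $X$ and $R$ as a combination of
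$$
X^a\quad(a\leq j)\qquad\text{and}\qquad X^aRX^b\quad(a+b<j,\ b<p).
$$
There are at most $(j+1)+pj$ such words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
A generating subspace of a quotient of $A$ has the same length as its preimage in $A$. So we may assume that the set of all blocks is a cluster and that $\sigma(A)=\sum_in_i$. This sum is at least $p$ and greater than $(r-1)p$, hence at least $rp/2$. By the Cauchy--Schwarz inequality,
$$
\dim A=\sum_in_i^2\geq\frac{\sigma(A)^2}{r}\geq\frac{p\,\sigma(A)}2 .
$$
For $V$ as in Proposition~\ref{construction}, we also have $\dim A\leq(p+1)\ell(V)+1\leq2p(\ell(V)+1)$. The theorem follows.
\end{proof}

\section{A family of representations over the projective line}\label{sec.family}

In this section and the next, we write $\sigma=\sigma(A)$ and $k=\ell(V)$, and we put $w=\lfloor k/8\rfloor$. We work under the two assumptions
\begin{equation}\label{assume}
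\text{no block of $A$ is contained in $V^{k-1}$},\qquad w>26\sigma+6\sqrt N .
\end{equation}
They will be shown to be contradictory in Section~\ref{sec.upper}.

The dimensions of the quotients $V^d/V^{d-1}$ add up to less than $N$. So we can fix $d$ with $w<d\leq2w$ such that
\begin{equation}\label{small}
c:=\dim V^d/V^{d-1}\leq\frac Nw<\frac w{36}.
\end{equation}
We also fix a prime $q>N+3k^3$, and we use the notation of Section~\ref{sec.generic}. Note that Lemma~\ref{spectrum} applies.

\subsection{The generic fiber}
Let $\lambda$ be a central indeterminate. Then $\DD=D\otimes_ZZ(\lambda)$ is a division algebra, and $Y-\lambda$ is invertible in $\DD\otimes_KA$. For $s\geq1$, consider the left $\DD$-vector space
$$
G_s=(\DD\otimes V^s)\big/(\DD\otimes V^{s-1})(Y-\lambda).
$$
Its dimension over $\DD$ is $\dim V^s/V^{s-1}$. Left multiplication by $B_j$ induces a $\DD$-linear map $G_s\to G_{s+1}$. For $j=1$, we call it the transition map. For $t\leq s$, let $H_{t,s}$ be the image of $\DD\otimes V^t$ in $G_s$.

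\begin{proposition}\label{module}
There is an integer $s$ with $5w\leq s\leq6w$ such that the following hold.
\begin{enumerate}
\item The space $H=H_{t,s}$ is the same for all $t$ with $w\leq t\leq3w$, and $\dim_\DD H\leq c$.
\item The algebra $F$ acts on $H$ by $\DD$-linear maps, with $x_j\cdot[u]=[B_ju]$ for all $u\in\DD\otimes V^{3w-1}$.
\item If $f\in F$ has degree at most $2w$ and $f(B)=0$, then $f$ annihilates $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The chain $H_{0,d}\subseteq H_{1,d}\subseteq\dots\subseteq H_{d,d}$ lies in a space of dimension $c<d$. Hence $H_{a,d}=H_{a+1,d}$ for some $a\leq c$. This means that
$$
\DD\otimes V^{a+1}\subseteq\DD\otimes V^a+(\DD\otimes V^{d-1})(Y-\lambda).
$$
Multiplying on the left by $V^j$, we get $H_{a+j+1,s}=H_{a+j,s}$ whenever $s\geq d+j$. Since $d\leq2w$, it follows that $H_{t,s}=H_{a,s}$ for $a\leq t\leq3w$ and $s\geq5w$.

The transition maps $H_{a,s}\to H_{a,s+1}$ are surjective, and $\dim_\DD H_{a,d}\leq c\leq w$. So one of them with $5w\leq s\leq6w$ is bijective. We fix this $s$, and (1) holds.

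We let $x_j$ act on $H=H_{a,s}$ as left multiplication by $B_j$, which takes values in $H_{a+1,s+1}=H_{a,s+1}$, followed by the inverse of the transition map. For $u\in\DD\otimes V^{3w-1}$, the elements $x_j\cdot[u]$ and $[B_ju]$ both lie in $H$, and they have the same image in $G_{s+1}$. This proves (2). For $f$ as in (3) and $u\in\DD\otimes V^w$, we obtain $f\cdot[u]=[f(B)u]=0$.
\end{proof}

Choose a finite extension $L$ of $\Omega(\lambda)$ such that the $F\otimes L$-module $H_L=H\otimes_{Z(\lambda)}L$ has a composition series with absolutely simple factors. We fix such a series, denote its factors by $H_\nu$, and put $b_\nu=\dim_LH_\nu$. By Burnside's theorem and Theorem~\ref{linear}, the words of length less than $3b_\nu$ span $\End_L(H_\nu)$. Let
$$
I_0=\{i\mid P_i\text{ annihilates some }H_\nu\}.
$$

\begin{lemma}\label{factors}
We have $b_\nu\leq c$ for all $\nu$, and $\sum_{i\in I_0}n_i\leq c$.
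\end{lemma}

\begin{proof}
By Proposition~\ref{module}(3), a word of length at most $d$ that is normal for $H_\nu$ is also normal for $(B_1,\dots,B_g)$. So $H_\nu$ has at most $N$ normal words of length less than $d$, and at most $c\leq d$ of length $d$. It has $b_\nu^2$ normal words in all, each of length less than $3b_\nu$. Lemma~\ref{bergman} gives $b_\nu^2\leq N+3b_\nu d^3$, and hence $b_\nu\leq N+3d^3<q$.

Now take a composition series of $H$ as a module over $\DD\otimes F$. Let $H'$ be one of its factors, and put $h'=\dim_\DD H'$. The numbers $h'$ add up to at most $c$. Let $\cB$ be the $Z(\lambda)$-algebra of operators on $H'$ generated by $F$. If $J$ is a nonzero ideal of $\cB$, then $JH'$ is a nonzero $\DD\otimes F$-submodule, so $JH'=H'$. Thus $\cB$ is prime. Being finite dimensional, it is simple, say of dimension $b^2$ over its center. In particular, $b$ divides $\dim_{Z(\lambda)}H'=q^2h'$.

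Every $H_\nu$ is a composition factor of $H'\otimes_{Z(\lambda)}L$ for some $H'$. The resulting map $\cB\to\End_L(H_\nu)$ is injective, and its image spans the target over $L$. So it sends the center of $\cB$ into $L$, and identifies $\End_L(H_\nu)$ with the scalar extension of $\cB$ from its center to $L$. Hence $b_\nu=b$. As $q$ is prime and $b<q$, we conclude that $b$ divides $h'$. Therefore $b_\nu\leq h'\leq c$.

If $P_i$ annihilates $H_\nu$, then $n_i=b_\nu\leq h'$, and $P_i$ annihilates $H'$ by the injectivity above. Since $P_i+P_{i'}=F$ for $i\neq i'$, different elements of $I_0$ come from different factors $H'$. The second claim follows.
\end{proof}

\subsection{Vector bundles}
We now extend scalars from $Z$ to $\Omega$. Put $\cA=\Mat_q(\Omega)\otimes_KA$ and $\cA_t=\Mat_q(\Omega)\otimes_KV^t$. On the projective line over $\Omega$, with coordinates $(\lambda:\mu)$, we have an injective map of sheaves
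\begin{equation}\label{pencil}
\cA_{s-1}\otimes\cO(-1)\longrightarrow\cA_s\otimes\cO,\qquad u\longmapsto u(\mu Y-\lambda).
\end{equation}
Let $\cG$ be its cokernel modulo torsion. This is a globally generated vector bundle, and $\deg\cG\leq\dim\cA_{s-1}\leq q^2N$. For $w\leq t\leq3w$, let $\cE_t\subseteq\cG$ be the subsheaf generated by $\cA_t$.

By Proposition~\ref{module}, the $\cE_t$ form an increasing chain of vector bundles with the common generic fiber $H\otimes_{Z(\lambda)}\Omega(\lambda)$, and
\begin{equation}\label{step}
\cE_{t+1}=\sum_{j=1}^gx_j\,\cE_t\qquad(w\leq t<3w).
\end{equation}
Both $\cE_t$ and $\cG/\cE_t$ are globally generated, so they have nonnegative degrees. Hence
\begin{equation}\label{degrees}
0\leq\deg\cE_t\leq q^2N .
\end{equation}

By Lemma~\ref{spectrum}, each eigenvalue $\alpha\in\Omega$ of $Y$ belongs to exactly one block, and block $i$ has $qn_i$ eigenvalues. We view $\alpha$ as the point $(\alpha:1)$ of $\PP^1$.

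\begin{definition}
An eigenvalue $\alpha$ of $Y$ is {\it regular} if the stalks of $\cE_t$ and $\cE_{t+1}$ at $\alpha$ are equal for some $t$ with $w\leq t<2w$.
\end{definition}

If $\alpha$ is regular, then \eqref{step} shows that the stalk of $\cE_t$ at $\alpha$ is the same for all $t$ with $2w\leq t\leq3w$, and that it is stable under $F$. We denote it by $E_\alpha$.

\begin{lemma}\label{irregular}
At most $qN/w$ eigenvalues of $Y$ fail to be regular.
\end{lemma}

\begin{proof}
The sheaves $\cE_t$ are stable under the left action of $\Mat_q(\Omega)$, so a nonzero stalk of $\cE_{t+1}/\cE_t$ has dimension at least $q$. An eigenvalue that is not regular therefore contributes at least $qw$ to the length of $\cE_{2w}/\cE_w$. This length is at most $q^2N$ by \eqref{degrees}.
\end{proof}

\begin{lemma}\label{fiber}
If $\alpha$ is a regular eigenvalue belonging to block $i$, then the fiber $E_\alpha/(\lambda-\alpha)E_\alpha$ has a quotient $F\otimes\Omega$-module of dimension $qn_i$ that is annihilated by $P_i$.
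\end{lemma}

\begin{proof}
The element $Y-\alpha\in\cA$ has corank one in block $i$ and is invertible in the other blocks. So the left module $Q_\alpha=\cA/\cA(Y-\alpha)$ has dimension $qn_i$ and is annihilated by $P_i$.

Suppose that $u(Y-\alpha)=0$ for some nonzero $u\in\cA_{s-1}$. Then $u$ lies in block $i$ and has rank one. Viewed as a $q\times q$ matrix with entries in $\Omega\otimes V^{s-1}$, it has an entry that is an element of rank one of $\Omega\otimes\End(M_i)$. Since $s+2p\leq8w\leq k$, Lemma~\ref{rankone} gives $\End(M_i)\subseteq V^{k-1}$, contrary to \eqref{assume}.

So the map \eqref{pencil} is injective on the fiber at $\alpha$, and its cokernel has no torsion there. The fiber of $\cG$ at $\alpha$ is thus $\cA_s/\cA_{s-1}(Y-\alpha)$, which maps naturally to $Q_\alpha$. By restriction, we get a map $E_\alpha/(\lambda-\alpha)E_\alpha\to Q_\alpha$. It commutes with $\Mat_q(\Omega)$, and with $F$ by Proposition~\ref{module}(2). Its image is therefore an $\cA$-submodule containing the class of $1$, so the map is surjective.
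\end{proof}

\section{Degree estimates for the composition factors}\label{sec.degree}

Let $C$ be the smooth projective curve over $\Omega$ with function field $L$. Let $\pi:C\to\PP^1$ be the corresponding finite flat map, and let $\delta$ be its degree. The composition series of $H_L$ induces a filtration of $\pi^*\cE_t$ by subbundles. Its successive quotients are vector bundles $\cE_{t,\nu}$ with generic fibers $H_\nu$. They increase with $t$, and $x_j\cE_{t,\nu}\subseteq\cE_{t+1,\nu}$. We define
$$
\gamma_\nu=\frac{\deg\cE_{3w,\nu}-\deg\cE_{2w,\nu}}{w}\geq0 .
$$
Degrees are additive in filtrations, so \eqref{degrees} gives
\begin{equation}\label{budget}
\sum_\nu\gamma_\nu\leq\frac{\delta q^2N}{w}.
\end{equation}
For $1\leq l\leq w$, the interval $[2w,3w]$ contains $\lfloor w/l\rfloor\geq w/(2l)$ consecutive intervals of length $l$. Hence for each $\nu$ there is a $t$ with $2w\leq t\leq3w-l$ and
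\begin{equation}\label{window}
\deg\cE_{t+l,\nu}-\deg\cE_{t,\nu}\leq2l\gamma_\nu .
\end{equation}

Let $C_i\subseteq C$ be the finite set of points lying over the regular eigenvalues of block $i$. These sets are pairwise disjoint. For $z\in C_i$, the stalk $E_{\nu,z}$ of $\cE_{t,\nu}$ is independent of $t\in[2w,3w]$ and is stable under $F$. We measure how often $M_i$ occurs in the $\nu$-th factor by
$$
u_{i,\nu}=\sum_{z\in C_i}\dim_\Omega E_{\nu,z}/P_iE_{\nu,z}.
$$
If $u_{i,\nu}\neq0$, then some fiber of $\cE_{2w,\nu}$ has $M_i\otimes\Omega$ as a quotient, so $n_i\leq b_\nu$.

\begin{lemma}\label{demand}
We have $\displaystyle\sum_{i\notin I_0}\sum_\nu u_{i,\nu}\geq\delta q^2N\Big(1-\frac{2p}{w}\Big)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a regular eigenvalue of block $i$. The quotient in Lemma~\ref{fiber} pulls back to a quotient of $\pi^*\cE_{2w}$ of length $\delta qn_i$, supported over $\alpha$ and annihilated by $P_i$. The functor $E\mapsto E/P_iE$ is right exact, so the points over $\alpha$ contribute at least $\delta qn_i$ to $\sum_\nu u_{i,\nu}$.

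Give each eigenvalue of block $i$ the weight $qn_i$. The total weight is $q^2N$. By Lemma~\ref{irregular}, the eigenvalues that are not regular have weight at most $q^2Np/w$. By Lemma~\ref{factors} and \eqref{small}, the eigenvalues of the blocks in $I_0$ have weight $q^2\sum_{i\in I_0}n_i^2\leq q^2pc\leq q^2Np/w$.
\end{proof}

We now bound the same numbers from above, in two ways. The first estimate says that a family cannot pass through the same block too often. The second says that it cannot have too many reducible fibers.

\begin{lemma}\label{once}
For $i\notin I_0$, we have $u_{i,\nu}\leq18\,b_\nu\gamma_\nu$.
\end{lemma}

\begin{proof}
Write $b=b_\nu$. We may assume that $n_i\leq b$. Since $P_i$ does not annihilate $H_\nu$, Lemma~\ref{presentation} provides an $f\in P_i$ of degree at most $3b$ that is nonzero on $H_\nu$. The products $yfy'$, where $y$ and $y'$ are words of length less than $3b$, span $\End_L(H_\nu)$ over $L$. As $K$ is infinite, some $K$-linear combination $f'$ of them is invertible on $H_\nu$. We have $f'\in P_i$ and $\deg f'\leq9b$.

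By Lemma~\ref{factors} and \eqref{small}, we have $9b\leq w$. Choose $t$ as in \eqref{window} with $l=9b$. The map $f':\cE_{t,\nu}\to\cE_{t+l,\nu}$ is injective, and its cokernel has length at most $18b\gamma_\nu$. At a point $z\in C_i$, the cokernel is $E_{\nu,z}/f'E_{\nu,z}$, which surjects onto $E_{\nu,z}/P_iE_{\nu,z}$.
\end{proof}

\begin{lemma}\label{reducible}
We have $\displaystyle\sum_{i\notin I_0}(b_\nu-n_i)\,u_{i,\nu}\leq6\,b_\nu^2\gamma_\nu$.
\end{lemma}

\begin{proof}
Write $b=b_\nu$, and choose $t$ as in \eqref{window} with $l=3b$. Take $b^2$ words of length less than $3b$ that form a basis of $\End_L(H_\nu)$. They define an injective map of vector bundles of the same rank
$$
\cO_C^{\,b^2}\longrightarrow\mathcal{H}om(\cE_{t,\nu},\cE_{t+l,\nu}).
$$
The length of its cokernel is the degree of the target. This degree is $b(\deg\cE_{t+l,\nu}-\deg\cE_{t,\nu})$, which is at most $6b^2\gamma_\nu$.

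Let $z\in C_i$ with $i\notin I_0$. Write $O=\cO_{C,z}$, $E=E_{\nu,z}$ and $\overline E=E/P_iE$. By Lemma~\ref{once}, $\overline E$ has finite dimension. The stalk of the target at $z$ is $\End_O(E)$. It surjects onto $\Hom_O(E,\overline E)$, which has dimension $b\dim\overline E$.

Since $\overline E$ is a module over $\End(M_i)\otimes_KO$, it has the form $M_i\otimes_KT$ for an $O$-module $T$ of finite length. So the $O$-span of all words has an image in $\Hom_O(E,\overline E)$ of dimension
$$
n_i^2\dim(O/\operatorname{Ann}T)\leq n_i^2\dim T=n_i\dim\overline E .
$$
The cokernel therefore has length at least $(b-n_i)\dim\overline E$ at $z$. Summing over the disjoint sets $C_i$ finishes the proof.
\end{proof}

Clusters enter when the two estimates are combined.

\begin{proposition}\label{supply}
We have $\displaystyle\sum_{i\notin I_0}u_{i,\nu}\leq(24\sigma+30c)\,\gamma_\nu$ for every $\nu$.
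\end{proposition}

\begin{proof}
Write $b=b_\nu$. Only the indices $i\notin I_0$ with $n_i\leq b$ contribute, and we may assume that there is at least one. Number them $1,2,\dots$ in such a way that the numbers $e_i=b-n_i$ increase weakly. Let $m\geq1$ be maximal with $e_1+\dots+e_m<b$. Then $\{1,\dots,m\}$ is a cluster, because
$$
\sum_{i=1}^m(n_1-n_i)=\sum_{i=1}^me_i-me_1<b-e_1=n_1 .
$$
It follows that $\sigma\geq n_1+\dots+n_m>(m-1)b$.

By Lemma~\ref{once}, the first $m$ indices contribute at most $18mb\gamma_\nu$. By the maximality of $m$, every later index has $e_i\geq b/(m+1)$. So by Lemma~\ref{reducible}, the later indices contribute at most $6(m+1)b\gamma_\nu$. The total is at most $(24m+6)b\gamma_\nu\leq(24\sigma+30b)\gamma_\nu$, and $b\leq c$ by Lemma~\ref{factors}.
\end{proof}

\section{Upper bounds for the length}\label{sec.upper}

\begin{proof}[Proof of Theorem~\ref{upper}]
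Let $V$ be a generating subspace of length $k\geq1$, and let $J$ be the sum of the blocks contained in $V^{k-1}$. The image of $V$ in $A/J$ still has length $k$, and its $(k-1)$-st power $V^{k-1}/J$ contains no block. Passing to $A/J$ does not increase $\sigma$ or the dimension. So we may assume that the first condition in \eqref{assume} holds.

Suppose that the second one holds as well. Lemma~\ref{demand}, Proposition~\ref{supply} and \eqref{budget} give
$$
\delta q^2N\Big(1-\frac{2p}{w}\Big)\leq(24\sigma+30c)\,\frac{\delta q^2N}{w},
$$
that is, $w\leq2p+24\sigma+30c$. We have $p\leq\sigma$ and $30c\leq30N/w<5\sqrt N$. Hence $w<26\sigma+5\sqrt N$, which contradicts \eqref{assume}.

We conclude that $\lfloor k/8\rfloor\leq26\sigma+6\sqrt N$. Therefore $k\leq208\sigma+48\sqrt N+7\leq215\sigma+48\sqrt N$.
\end{proof}

To derive the corollaries, we compare $\dim A$ with $\sigma(A)$.

\begin{lemma}\label{dyadic}
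For any real $P>0$, the blocks of $A$ with $P/2<n_i\leq P$ have total dimension at most $16\,\sigma(A)^2$. Consequently, $\dim A\leq16\,\sigma(A)^2(1+\log_2\rho)$, where $\rho$ is the ratio of the largest block size to the smallest.
\end{lemma}

\begin{proof}
Suppose that there are $m\geq1$ such blocks, and let $j=\lfloor\sqrt m\rfloor$. Sort them by size, and form $j$ disjoint groups of $j$ consecutive blocks. In one of the groups, the largest and the smallest size differ by less than $P/(2j)$. The differences from the largest size in this group then add up to less than $P/2$, so the group is a cluster. Thus $\sigma(A)\geq jP/2\geq\sqrt m\,P/4$, and the first claim follows. For the second, note that $1+\lfloor\log_2\rho\rfloor$ intervals of the form $(P/2,P]$ cover all block sizes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ratio}]
By Lemma~\ref{dyadic}, we have $48\sqrt{\dim A}\leq192\,\sigma(A)\sqrt{1+\log_2\rho}$. Now apply Theorems~\ref{lower} and~\ref{upper}.
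\end{proof}

\begin{proof}[Proof of Corollary~\ref{staircase}]
The block sizes are distinct, so a cluster with $m$ elements satisfies $m(m-1)/2<n$. Hence $\sigma(A)\leq n(\sqrt{2n}+1)$. On the other hand, the $\lfloor\sqrt n\rfloor$ largest blocks form a cluster. So $\sigma(A)=\Theta(n^{3/2})$. Since $\dim A\leq n^3$, the claim follows from Theorems~\ref{lower} and~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
The algebra $KG$ is semisimple of dimension $|G|$, and its block sizes lie between $1$ and $\sqrt{|G|}$. So $1+\log_2\rho\leq\kappa$. The first inequality follows from Lemma~\ref{dyadic}, and the other two from Corollary~\ref{ratio}.
\end{proof}

\end{document}
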